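\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inequality}[theorem]{Inequality}

\newcommand{\whp}{\textbf{whp}}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Avoiding monochromatic cliques in two-round Ramsey games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player is shown the random graph $G(n,p)$ and colors its edges red and blue.
She is then shown an independent random graph $G(n,q)$, and must extend her
coloring to it without creating a monochromatic copy of a fixed graph $H$.
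Alon, Morris, and Samotij found the threshold value of $q$ when $H$ is a
triangle and $n^{-2/3}\ll p\ll n^{-1/2}$, apart from one density at which it
jumps. They asked what happens for smaller $p$, and for other graphs $H$.

We answer the first question, and we answer the second for all cliques. For
every $t\ge4$ and $p=n^{-\alpha}$, we determine the threshold for $K_t$ up to a
constant factor, with finitely many exceptional values of $\alpha$. The
threshold makes two polynomial jumps when $t=4$, and $t-1$ when $t\ge5$. We also
find the threshold for every strictly $2$-balanced graph with a cycle, in an
interval of exponents adjacent to its Ramsey threshold.
\end{abstract}

\section{Introduction}

The random graph $G(n,p)$ has vertex set $[n]$, and contains each pair
independently with probability $p$. We say that an event holds \whp\ if its
probability tends to $1$ as $n\to\infty$, and we write $f\ll g$ for $f=o(g)$.
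Given a fixed graph $H$, call a red/blue edge-coloring \emph{good} if it has no
monochromatic copy of $H$. A classical theorem of R\"odl and Ruci\'nski
\cite{RR93,RR95} states that if $H$ contains a cycle, then good colorings of
$G(n,p)$ cease to exist when $p$ has order $n^{-1/m_2(H)}$. Here $m_2(H)$ is the
maximum of $\frac{e(J)-1}{v(J)-2}$ over subgraphs $J\subseteq H$ with at least
three vertices. If only $J=H$ attains the maximum, then $H$ is \emph{strictly
$2$-balanced}.

Friedgut, Kohayakawa, R\"odl, Ruci\'nski, and Tetali \cite{FKRRT} asked what
changes when the coloring must begin before the whole graph is known. They
introduced two games. In the \emph{online} game, random edges are presented and
colored one at a time. In the \emph{two-round} game, they come in two batches,
of densities $p$ and $q$. The two-round game is a standard tool for bounding the
length of the online game, and it also arose in the proof that the Ramsey
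threshold of the triangle is sharp \cite{FRRT}.

The first results concerned two particular densities. For the triangle, it was
shown in \cite{FKRRT} that the player loses if $p=cn^{-2/3}$ and $q\gg n^{-2/3}$,
or if $p=cn^{-1/2}$ and $q\gg n^{-2}$. Marciniszyn, Sp\"ohel, and Steger
\cite{MSS1,MSS2} extended the first argument when they found the online
threshold for a class of graphs that includes all cliques. Conlon, Das, Lee, and
M\'esz\'aros \cite{CDLM} extended the second result to all strictly $2$-balanced
$H$, with $p=cn^{-1/m_2(H)}$.

Alon, Morris, and Samotij \cite{AMS} then studied the densities in between, for
the triangle. They proved that the threshold for $q$ is $n^{-6}p^{-8}$ when
$n^{-3/5}\ll p\ll n^{-1/2}$, and $n^{-3}p^{-7/2}$ when
$n^{-2/3}\ll p\ll n^{-3/5}$. These expressions differ by a power of $n$ at
$p=n^{-3/5}$. They left open the range $p\ll n^{-2/3}$, as well as the problem
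for other graphs, for which they noted that their theorem suggests no evident
conjecture. In this paper we settle the former problem, and the latter for
cliques.

The precise model is as follows. Let $G_1=G(n,p)$ and $G_2=G(n,q)$ be
independent. A \emph{strategy} assigns a coloring to each outcome of $G_1$. The
player wins if this coloring extends to a good coloring of $G_1\cup G_2$.
Following \cite{AMS}, we call $q^*$ a \emph{completion threshold} for $H$ and $p$
if some strategy wins \whp\ whenever $q\ll q^*$, and every strategy loses \whp\
whenever $q\gg q^*$. For a graph $H$ with $t$ vertices and $h$ edges, put
\[
 \tau=n^{t-2}p^{h-1},\qquad b=p\tau,\qquad X=n^tb^h,\qquad
 \alpha^*=\frac{t+h(t-2)}{h^2},\qquad \alpha_i=\frac{h(t-2)}{h^2-h-i}.
\]
For $H=K_t$, the Ramsey threshold is $n^{-\alpha_0}=n^{-2/(t+1)}$. The density
$n^{-\alpha^*}$, at which $X=1$, is the threshold of the online game. Our main
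result is the following.

\begin{theorem}\label{thm:main}\mbox{}
\begin{description}
\item[(i)] For $0<p\le n^{-2/3}$, the completion threshold for $K_3$ is
 $\min\{n^{-4/3}p^{-1},\,n^{-1/2}\}$.
\item[(ii)] For $t\ge4$ and $0<p\le n^{-\alpha^*}$, the completion threshold for
 $K_t$ is $\min\{pX^{-1/h},\,n^{-2/(t+1)}\}$.
\item[(iii)] Let $t\ge4$ and $1\le j\le t$. If $p=n^{-\alpha+o(1)}$ for a
 constant $\alpha$ with $\alpha_{j-1}<\alpha<\min\{\alpha_j,\alpha^*\}$, then
 the completion threshold for $K_t$ is $pX^{-1/j}$.
\end{description}
\end{theorem}

\noindent{\bf Remark.}\ For $0\le i\le t$, we have $\alpha_i<\alpha^*$ exactly
when $i<t-\frac{2t}{t^2-3t+4}$. So the theorem covers every exponent
$\alpha>\alpha_0$ except the points of discontinuity, of which there are two for
$t=4$ and $t-1$ for $t\ge5$. For $K_4$ it reads as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
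\alpha & (\frac25,\frac{12}{29}) & (\frac{12}{29},\frac37) & (\frac37,\frac49)
 & [\frac49,\frac{34}{75}] & [\frac{34}{75},\infty)\\ \hline
q^* & n^{-16}p^{-35} & n^{-8}p^{-17} & n^{-16/3}p^{-11} & n^{-8/3}p^{-5} & n^{-2/5}
\end{array}
\]

The first of these regimes is not special to cliques.

\begin{theorem}\label{thm:general}
For every strictly $2$-balanced graph $H$ containing a cycle, there is $\ep>0$
such that the following holds. If $p=n^{-\alpha+o(1)}$ with
$0<\alpha-1/m_2(H)<\ep$, then the completion threshold for $H$ is $p/X$.
\end{theorem}

Here is an informal explanation of the formula $pX^{-1/j}$. A player who uses
blue only when necessary has about $n^2b$ blue edges, one for each copy of $H$.
The danger is a copy of $H$ all of whose edges lie in further copies, and there
are about $X$ such configurations. About $Xp^{-i}$ more are $i$ edges short of
completion. She can defuse these in advance as long as they are fewer than her
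blue edges. The integer $j$ is the least $i$ for which this fails, and she loses
when $Xp^{-j}q^j$ becomes large. The main difficulty is to show that she cannot
do better by spending additional blue edges.

Section \ref{sec:prelim} collects our tools. We treat the triangle in Section
\ref{sec:warm}, and extend that argument to larger cliques in Section
\ref{sec:sparse}. Section \ref{sec:abstract} gives a general criterion for the
player to lose. We apply it to cliques in Section \ref{sec:dense} and to
strictly $2$-balanced graphs in Section \ref{sec:balanced}, in each case with a
matching strategy. We close with some open problems. The numerical inequalities
are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We assume that $n$ is large, and ignore rounding where it does not matter. For a
set $E$ of pairs, $E[U]$ denotes the set of its members that lie inside $U$.
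Throughout, $H$ is strictly $2$-balanced, contains a cycle, and has $t$ vertices
and $h$ edges. We write $\theta=1/m_2(H)=\frac{t-2}{h-1}<1$. Given an exponent
$\alpha$, put
\[
 \gamma=(h-1)\alpha-(t-2),\qquad \beta=\alpha+\gamma,\qquad
 \delta(J)=\delta_\alpha(J)=v(J)-\alpha e(J).
\]
If $p=n^{-\alpha}$, then $\tau=n^{-\gamma}$, $b=n^{-\beta}$, and
$X=n^{t-h\beta}$. We will often use the identities
\[
 X=n^2b\tau^h,\qquad \delta(H)=2-\beta,\qquad
 \delta(J\cup J')=\delta(J)+\delta(J')-\delta(J\cap J').
\]
For $H=K_t$ with $t\ge4$, let $\alpha^{**}$ be the exponent at which
$\gamma=\frac4{t^2-1}=\frac2{t-1}-\theta$. Since $\beta=\frac2{t-1}$ at
$\alpha^*$, we have $\theta<\alpha^*<\alpha^{**}$.

An edge of $G_1\cup G_2$ is \emph{old} if it lies in $G_1$, and \emph{new}
otherwise. A \emph{petal} on a pair $g$ is a copy of $H$ having $g$ as an edge,
called its \emph{root}. A good coloring of $G_1$ is \emph{minimal} if every blue
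edge has a petal whose other edges are red. Any good coloring can be made
minimal, by turning blue edges red one at a time for as long as it stays good.

A \emph{flower} is the union of a copy of $H$, called the \emph{core}, and one
petal on each core edge, where no petal contains a second core edge. Different
petals may overlap. When $H$ is a clique, a petal has no core vertex other than
the ends of its root. Such graphs are familiar from the analysis of the online
game \cite{FKRRT,MSS1}.

For $M\subseteq E(H)$, the \emph{template} $\Gamma(M)$ is obtained from a core
$H$ on $[t]$ by attaching a petal with $t-2$ fresh vertices to each edge of $M$.
Its edges are split into $M$, the set $F=E(H)\setminus M$, and the set $Q$ of
edges outside the core.

\subsection{Random graphs}

We use Harris's inequality, which says that an increasing and a decreasing event
are negatively correlated, and the following two theorems.

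\begin{theorem}[R\"odl and Ruci\'nski \cite{RR93,RR95}]\label{thm:RR}\mbox{}
\begin{description}
\item[(i)] If $p\ll n^{-\theta}$, then \whp\ $G(n,p)$ has a good coloring.
\item[(ii)] For every graph $J$ with two adjacent edges there is $a>0$ such that
 if $p\gg n^{-1/m_2(J)}$, then \whp\ every red/blue coloring of $G(n,p)$ has at
 least $an^{v(J)}p^{e(J)}$ monochromatic copies of $J$.
\end{description}
\end{theorem}

\begin{theorem}[Janson's inequality, see \cite{JLR}]
Choose the elements of a finite set independently, with arbitrary probabilities.
Given a list of nonempty subsets, let $Z$ count those that are entirely chosen,
and let $\mu=\mathbb EZ$. Let $\Delta$ be the expected number of ordered pairs
of intersecting chosen subsets, the diagonal included. Then
$\mathbb P[Z\le\mu/2]\le\exp(-\mu^2/8\Delta)$.
\end{theorem}

The next lemma is the two-round argument of \cite{FKRRT,MSS2}, with $p$ and $q$
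allowed to differ.

\begin{lemma}\label{lem:forced}
Let $\Gamma$ be a fixed flower, with core edges $M$ and remaining edges $Q$.
Suppose that $p\gg n^{-1/m_2(Q)}$, and that
$n^{|U|}p^{|Q[U]|}q^{|M[U]|}\to\infty$ for every $U\subseteq V(\Gamma)$ with
$M[U]\ne\emptyset$. Then every strategy loses \whp.
\end{lemma}

\pf{Proof} Let $\mu_0=n^{v(\Gamma)}p^{|Q|}q^{|M|}$. Given $G_1$ and its coloring,
count the injections $x:V(\Gamma)\to[n]$ for which $x(Q)$ is a monochromatic
subgraph of $G_1$ and $x(M)\subseteq G_2$. One such $x$ defeats the player,
since it forces the other color on the whole core. By Theorem \ref{thm:RR}(ii),
\whp\ the conditional expectation of this count is $\Omega(\mu_0)$.

The corresponding $\Delta$ is at most the sum $\Delta_0$ of
$q^{|x(M)\cup x'(M)|}$ over all pairs of embeddings of $Q$ in $G_1$ with
$x(M)\cap x'(M)\ne\emptyset$. Classify these pairs by the set $U$ that $x$ maps
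into the image of $x'$. They share at most $|Q[U]|$ edges of type $Q$ and at
most $|M[U]|$ of type $M$, so $\mathbb E\Delta_0=o(\mu_0^2)$. Now apply Markov's
inequality to $G_1$, and Janson's inequality to $G_2$. \done

A graph is \emph{$K_t$-connected} if it is a union of copies of $K_t$ that can
be ordered so that each, after the first, shares an edge with an earlier one. We
control such graphs by the usual method of growth sequences (see \cite{NS}).

\begin{lemma}\label{lem:growth}
Let $H=K_t$ with $t\ge3$. Suppose that $p\le n^{-\alpha}$ and
$q\ll n^{-\alpha'}$, where $\alpha\ge\alpha^*$ and $\theta\le\alpha'\le\alpha$
may depend on $n$. Give old edges weight $\alpha$ and new edges weight
$\alpha'$. Then \whp\ every $K_t$-connected $W\subseteq G_1\cup G_2$ with a new
edge has total weight less than $v(W)$.
\end{lemma}

\pf{Proof} Write $\delta'$ for the number of vertices minus the total weight,
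and suppose that $\delta'(W)\le0$. Grow $W$ from a clique containing a new edge,
numbering the edges as they appear. At each step, take the lowest-numbered edge
that lies in a $K_t\subseteq W$ not yet contained in the current graph, and add
that clique. The numbers of the edges taken form a nondecreasing sequence. Stop
as soon as $\delta'\le0$.

A step is \emph{regular} if it adds $t-2$ vertices and only new edges. It then
changes $\delta'$ by $t-2-\alpha'(h-1)\le0$. Consider an irregular step in which
the clique has $s$ vertices in the current graph. The change is at most
$\theta-\alpha^*$ if $s=2$, at most $-\frac{(t-s)(s-2)}{t+1}$ if $2<s<t$, and at
most $-\theta$ if $s=t$. Since $\delta'<t$ at the start, the number of irregular
steps is at most a constant $D$.

Suppose that we stop after $\ell$ steps. The resulting graph, with its edges
marked old or new, has one of at most $C^{\ell+1}$ isomorphism types, for a
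constant $C$. Indeed, there are exponentially many choices for the nondecreasing
sequence, and polynomially many for the positions and shapes of the irregular
steps. Each type has $\delta'\le0$ and at least $1+\max\{0,\ell-D\}$ new edges.
Writing $q=\zeta n^{-\alpha'}$, the expected number of such subgraphs is at most
$\sum_{\ell\ge0}C^{\ell+1}\zeta^{1+\max\{0,\ell-D\}}=o(1)$. \done

\subsection{Rich graphs and uniform families}

A graph on $[n]$ is \emph{$(\ell,c)$-rich} if at least $cn^\ell$ ordered
$\ell$-tuples of vertices form cliques in it. We will need a dichotomy: either a
color class contains a well-distributed family of copies of a given graph, or it
misses a rich graph that has a short description. This is a statement in the
style of the container theorems of Balogh, Morris, and Samotij \cite{BMS} and
Saxton and Thomason \cite{ST}, which Nenadov and Steger \cite{NS} combined with
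Ramsey's theorem. Versions based on second moments, or on Janson's inequality,
appear in \cite{BS,ACDFM}. We give a direct proof of the form that we need.

Fix $v$ and a set $E$ of pairs from $[v]$. Let $\rho=o(1)$ be such that
$m=\rho n^2$ is a positive integer and
\begin{equation}\label{eq:rho}
 n^{|U|}\rho^{|E[U]|}\ge n^2\rho\qquad\text{for all $U\subseteq[v]$ with $|U|\ge3$.}
\end{equation}
For a family $\cT$ of injections $[v]\to[n]$, let $N_U(\cT)$ be the number of
pairs $(x,x')\in\cT^2$ that agree exactly on $U$. The family is \emph{partite}
if $x(a)\ne x'(a')$ whenever $x,x'\in\cT$ and $a\ne a'$. A random partition of
$[n]$ shows that every family has a partite subfamily with at least a $v^{-v}$
fraction of its members. For $I\subseteq E$, a partite family is
\emph{$(D,I)$-uniform at density $\rho$} if
\[
 |\cT|\ge n^v\rho^{|I|}/D,\qquad
 N_U(\cT)\le Dn^{2v-|U|}\rho^{2|I|-|I[U]|}\quad\text{for all $U\subseteq[v]$.}
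\]

We enlarge $I$ one edge at a time. The first step of the proof, that a positive
fraction of all pairs extend many partial copies, is an averaging argument of
the kind used in \cite{RR95} and by Krivelevich, Loh, and Sudakov \cite{KLS}.

\begin{lemma}\label{lem:step}
For every $D$ there are $D',c>0$ with the following property. Let $\cT$ be
$(D,I)$-uniform, let $e\in E\setminus I$, and let $A$ be a graph on $[n]$. Then
there is a set $R$ of edges of $A$ such that either
\begin{description}
\item[(a)] $|R|=m$, and $\{x\in\cT:x(e)\in R\}$ is $(D',I\cup\{e\})$-uniform; or
\item[(b)] $|R|<m$, and $A$ is disjoint from a set of at least $cn^2$ pairs of
 the form $x(e)$, $x\in\cT$. This set depends only on $\cT$, $e$, and $R$.
\end{description}
\end{lemma}

\pf{Proof} Write $N_U=N_U(\cT)$, and let $d(g)$ be the number of $x\in\cT$ with
$x(e)=g$. If $U\supseteq e$, then $n^{|U|}\rho^{|I[U]|}\ge n^2$ by
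\eqref{eq:rho}, because $e\notin I$. As $\cT$ is partite,
\[
 \sum_g d(g)^2=\sum_{U\supseteq e}N_U\le 2^vDn^{2v-2}\rho^{2|I|}.
\]
The pairs with $d(g)\ge|\cT|/n^2$ account for at least half of $\cT$. By
Cauchy--Schwarz there are at least $4cn^2$ of them, where $c=2^{-v-4}D^{-3}$.

Let $N_U(g,g')$ count the pairs $(x,x')$ that agree exactly on $U$ and have
$x(e)=g$ and $x'(e)=g'$. This is symmetric in $g$ and $g'$. Put $C=2^v/c$. By
Markov's inequality, all but $cn^2$ pairs $g$ satisfy
\begin{equation}\label{eq:row}
 \sum_{g'}N_U(g,g')\le CN_U/n^2\qquad\text{for all $U$.}
\end{equation}
Let $B$ be the set of pairs that satisfy \eqref{eq:row} and have
$d(g)\ge|\cT|/n^2$, so $|B|\ge3cn^2$. For $R\subseteq B$ with $|R|<m$, let
$Z(R)$ be the set of $g\in B\setminus R$ such that
\begin{equation}\label{eq:greedy}
 \sum_{g'\in R}N_U(g,g')\le C^2\rho N_U/n^2\qquad\text{for all $U$.}
\end{equation}
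By \eqref{eq:row}, the left side sums over all $g$ to at most $C\rho N_U$. So at
most $cn^2$ pairs violate \eqref{eq:greedy}, and $|Z(R)|\ge2cn^2-m\ge cn^2$.

Start with $R=\emptyset$, and repeatedly add to $R$ an edge of $A\cap Z(R)$. If
there is no such edge at some point when $|R|<m$, then (b) holds. Otherwise we
reach $|R|=m$. Let $\cT'=\{x\in\cT:x(e)\in R\}$, so $|\cT'|\ge\rho|\cT|$. If
$U\supseteq e$, then \eqref{eq:row} gives $N_U(\cT')\le C\rho N_U$. If
$U\not\supseteq e$, then $N_U(g,g)=0$ for all $g$, and summing \eqref{eq:greedy}
over the $m$ steps gives $N_U(\cT')\le2C^2\rho^2N_U$. Hence (a) holds with
$D'=2C^2D$. \done

\begin{lemma}\label{lem:dichotomy}
For every $\ell$ there is $L=L(\ell,v)$ such that for every $c>0$ there are
$D,c'>0$ with the following property. Let $P$ be an $(L,c)$-rich graph, and let
$A_e$, $e\in E$, be graphs on $[n]$. Then there is either
\begin{description}
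\item[(a)] a $(D,E)$-uniform family $\cT$, each member $x$ of which maps onto a
 clique of $P$ and has $x(e)\in A_e$ for all $e\in E$; or
\item[(b)] an $(\ell,c')$-rich graph $Y$ that shares no edge with some $A_e$.
\end{description}
Moreover, the outcome $\cT$ or $Y$ is determined by $P$ and a
\emph{fingerprint} $\sigma$, which is a sequence of at most $D$ sets, each
consisting of at most $m$ edges of $\bigcup_eA_e$.
\end{lemma}

\pf{Proof} Let $\ell'=\max\{\ell,v\}$, and let $L$ be the Ramsey number of
$K_{\ell'}$ for $|E|+1$ colors. We maintain a labeling of the edges of $P$ by
$E\cup\{0\}$, such that no edge labeled $e$ lies in $A_e$. Initially all labels
are $0$.

By Ramsey's theorem and averaging, the edges with some one label form an
$(\ell',c')$-rich graph, where $c'=c2^{-L}/(|E|+1)$. If this label is not $0$,
we have (b). Otherwise, take a partite family of at least $v^{-v}c'n^v$ ordered
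$v$-cliques labeled $0$. It is $(v^v/c',\emptyset)$-uniform. Apply Lemma
\ref{lem:step} to the edges $e\in E$ in turn, with $A=A_e$. If each application
gives its first outcome, we have (a). If the application to $e$ gives its second
outcome, we obtain $\Omega(n^2)$ edges labeled $0$ that avoid $A_e$. Label them
$e$ and start again.

There can be only a bounded number of restarts. Let $\sigma$ list the sets $R$
produced by all the applications of Lemma \ref{lem:step}, and make every other
choice by a fixed rule. The outcome of each application is visible from $|R|$,
so the entire run can be replayed from $P$ and $\sigma$. \done

There are $\exp(O(\rho n^2\log n))$ possible fingerprints. Our last tool replaces
an arbitrary rich graph by one from a much smaller collection.

\begin{lemma}\label{lem:proxy}
For all $L\ge2$ and $c>0$ there is a collection $\cP$ of $\exp(O(n\log^2n))$
graphs on $[n]$ with the following property. For every $(L+t-2,c)$-rich graph
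$Y$, there is an $(L,c/2)$-rich $P\in\cP$ such that the common $Y$-neighborhood
of the ends of each edge of $P$ contains at least $cn^{t-2}/4$ ordered
$(t-2)$-cliques of $Y$.
\end{lemma}

\pf{Proof} Let $\pi(g)$ be the fraction of tuples in $[n]^{t-2}$ that are cliques
of $Y$ in the common neighborhood of the pair $g$. At least $cn^L/2$ ordered
$L$-cliques of $Y$ extend in at least $cn^{t-2}/2$ ways to an ordered
$(L+t-2)$-clique. So the pairs with $\pi\ge c/2$ form an $(L,c/2)$-rich graph.

By the Chernoff bound, some sample of $\log^2n$ tuples estimates every $\pi(g)$
to within $c/8$. Let $P$ consist of the pairs whose estimate is at least $3c/8$.
It has the required properties, and it is determined by the sample and the
$Y$-neighborhoods of the sampled vertices. \done

\section{Warm-up: triangles}\label{sec:warm}

When the first round is sparse, any minimal coloring turns out to be an optimal
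strategy. We begin by describing what prevents such a coloring from extending.
This part applies to $H=K_t$ for every $t\ge3$.

Fix a minimal coloring of $G_1$ that does not extend to $G_1\cup G_2$. Call an
edge \emph{firm} if it is old and red, and \emph{loose} otherwise. The colors of
the new edges are subject to two kinds of constraints. Each $K_t$ without firm
edges gives a \emph{blue constraint}, that it must not be all blue. Each $K_t$
without old blue edges gives a \emph{red constraint}, that it must not be all
red. Every constraint involves a new edge, since the coloring of $G_1$ is good.

Let $\cK$ be a minimal unsatisfiable set of constraints. Take the union of its
cliques, and for each old blue edge in this union add a petal whose other edges
are firm. We call the resulting graph $W$ an \emph{obstruction}.

\begin{lemma}\label{lem:obstruction}
An obstruction $W$ is $K_t$-connected and has a new edge. Each of its vertices
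lies in a $K_t\subseteq W$ that has a loose edge. Each of its loose edges lies
in the core of a flower in $W$, all of whose core edges are loose.
\end{lemma}

\pf{Proof} By minimality, $\cK$ cannot be split into two nonempty parts with no
new edge in common. This gives the first assertion, and the second is clear from
the construction.

Every loose edge of $W$ lies in a blue constraint of $\cK$. For an old edge this
holds by construction. A new edge lying only in red constraints could be colored
blue to satisfy all of them, contrary to minimality.

Now let $K$ be the clique of a blue constraint in $\cK$. Some coloring of the new
edges violates this constraint and no other in $\cK$. Turning a new edge $g$ of
$K$ red must then violate a red constraint of $\cK$. The clique of that
constraint contains $g$ and no other edge of $K$, as those are blue. So it is a
suitable petal on $g$. The old edges of $K$ received petals in the construction
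of $W$. \done

We show that obstructions are too heavy to appear by a discharging argument.
Discharging was applied to this game, in a different range, in \cite{AMS}.

\begin{theorem*}
For $0<p\le n^{-2/3}$, the completion threshold for $K_3$ is
$\min\{n^{-4/3}p^{-1},n^{-1/2}\}$.
\end{theorem*}

\pf{Proof} \emph{Lower bound:}\ Define $\alpha\in[\frac23,\frac56]$ by
$n^{-\alpha}=\max\{p,n^{-5/6}\}$, and let $\alpha'=\frac43-\alpha$. The claimed
threshold is $n^{-\alpha'}$. The player chooses a minimal coloring of $G_1$,
which exists \whp\ by Theorem \ref{thm:RR}(i). By Lemma \ref{lem:growth}, it
suffices to show that every obstruction $W$ has weight at least $v(W)$. The
weight is linear in $\alpha$, so we need only consider $\alpha=\frac23$ and
$\alpha=\frac56$.

All degrees in $W$ are at least $2$. A vertex $x$ on a loose edge lies in a loose
triangle $xyz$ with petals on $xy$ and $xz$. So $x$ has two loose edges and
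degree at least $3$. If its degree is $3$, then these two petals have the same
third vertex $w$, and $x,y,z,w$ span a $K_4$. Hence a vertex of degree $2$ has
two firm edges, and its neighbors are joined by a loose edge and have degree at
least $4$. Note also that each end of an old blue edge is on a firm edge.

Call a vertex \emph{needy} if it has degree $2$, or if it has degree $3$ and
exactly one old edge. All old edges at a needy vertex are firm. We prove three
claims.
\begin{description}
\item[(i)] Every vertex of degree $3$ is on an old edge, and no old edge has two
 needy ends.
\item[(ii)] If $\alpha=\alpha'=\frac23$, then $W$ has weight at least $v(W)$.
\item[(iii)] The same holds if $\alpha=\frac56$ and $\alpha'=\frac12$.
\end{description}

For (i), suppose that $x$ has degree $3$ and only new edges. By minimality, we
can satisfy all constraints of $\cK$ that avoid $x$. Two edges of the triangle
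on the neighbors of $x$ then have the same color; say $wy$ and $wz$ are red, the
other case being symmetric. Color $xw$ blue, and give $xy$ and $xz$ the color
that $yz$ does not have. This satisfies all of $\cK$, a contradiction.

If an old edge $xw$ has two needy ends, then both have degree $3$. They lie in a
$K_4$ on $x,w,y,z$ in which $xw$ is red and $xy,xz,wy,wz$ are new. Satisfy the
constraints that avoid $x$ and $w$. If $yz$ is red, color the four new edges
blue. If $yz$ is blue, color $xy,wz$ red and $xz,wy$ blue. Again all of $\cK$ is
satisfied.

For (ii), we need the average degree to be at least $3$. Let each vertex of
degree $2$ take half a unit of degree from each neighbor. A vertex that gives
anything away has degree $d\ge4$ and two loose edges, so it keeps at least
$d-\frac{d-2}2\ge3$.

For (iii), an old edge with a needy end gives $\frac12$ to that end and
$\frac13$ to the other. Every other edge splits its weight equally between its
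ends. A vertex of degree at least $4$ receives at least $4\cdot\frac14$, and a
needy vertex receives exactly $1$. A vertex with three old edges receives at
least $3\cdot\frac13$. By (i), the remaining case is a vertex with one new and
two old edges. One of the old edges is blue, so it has no needy end, and the
vertex receives at least $\frac14+\frac5{12}+\frac13=1$.

\medskip\noindent\emph{Upper bound:}\ If $p\le n^{-5/6}$ and $q\gg n^{-1/2}$,
then \whp\ $G_2$ itself has no good coloring, by Theorem \ref{thm:RR}(ii).
Suppose that $p\ge n^{-5/6}$ and $q\gg n^{-4/3}p^{-1}$. The graph $K_4$ is a
flower whose three petals have the same third vertex. Its set $Q$ is a star, so
$m_2(Q)=1$. The quantities $n^2q$, $n^3q^3$, $n^3p^2q$, and $n^4p^3q^3$ all tend
to infinity, and Lemma \ref{lem:forced} applies. \done

\section{Avoiding $\boldsymbol{K_t}$ after a sparse first round}\label{sec:sparse}

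For larger cliques the decisive flower is the one whose petals do not overlap.

\begin{theorem*}
For $t\ge4$ and $0<p\le n^{-\alpha^*}$, the completion threshold for $K_t$ is
$\min\{pX^{-1/h},n^{-\theta}\}$.
\end{theorem*}

\pf{Proof} Define $\alpha\in[\alpha^*,\alpha^{**}]$ by
$n^{-\alpha}=\max\{p,n^{-\alpha^{**}}\}$, and let $\alpha'=\frac2{t-1}-\gamma$.
Then $\theta\le\alpha'\le\alpha$, and the claimed threshold is $n^{-\alpha'}$.
Put $\gamma'=\gamma/(t-2)$. By Inequality \ref{ineq:basic},
$\frac{t+1}2\alpha=1+\gamma'$ and $\alpha\ge(t-1)\gamma'$.

\medskip\noindent\emph{Lower bound:}\ The player again chooses a minimal
coloring. By Lemma \ref{lem:growth}, it suffices to distribute the edge weights
of an obstruction $W$ so that every vertex receives at least $1$.

Let $V_1$ be the set of vertices on loose edges, and let $V_0$ be the rest. An
edge inside $V_0$ or inside $V_1$ splits its weight equally. Suppose that
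$w\in V_0$ has $a$ neighbors in $V_1$ and $a'$ in $V_0$. All its edges have
weight $\alpha$. It takes $\max\{0,1-a'\alpha/2\}/a$ from each edge to $V_1$, and
so receives at least $1$. The remainder $r(w)$ of each such edge goes to the
other end. Lemma \ref{lem:obstruction} gives $a\ge2$ and $a+a'\ge t-1$. Hence
$a\alpha+a'\alpha/2\ge\frac{t+1}2\alpha\ge1$, and $r(w)\ge0$.

Now let $x\in V_1$, and fix a flower in $W$ with a loose core containing $x$. The
core edges give $x$ at least $(t-1)\alpha'/2=1-d$, where
$d=(t-1)\gamma/2\le\theta\le\alpha'$. We must find a further $d$. Let $N$ be the
set of non-core vertices of the $t-1$ petals at $x$. Each vertex of $N\cap V_1$
is joined to $x$ by an edge that gives it at least $\alpha'/2\ge d/2$. So we may
assume that $|N\cap V_1|\le1$.

Suppose that $w\in N\cap V_0$ lies in $i$ of these petals, and note that
$\alpha\ge i\gamma'$. If none of the $i$ petals meets $N\cap V_1$, then
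$a\ge i+1$ and $a'\ge t-3$, so
\[
 r(w)\ge\alpha-\frac{2\alpha-\gamma'}{i+1}\ge\frac{i^2-i+1}{i+1}\,\gamma'.
\]
Otherwise $a\ge i+2$ and $a'\ge t-4$, so
\[
 r(w)\ge\alpha-\frac{5\alpha/2-\gamma'}{i+2}\ge\frac{i^2-i/2+1}{i+2}\,\gamma'.
\]
Since $(i-1)(i-2)\ge0$, both bounds are at least $i\gamma'/2$. If $N\cap V_1$ is
empty, then the numbers $i$ sum to $(t-1)(t-2)$, and $x$ receives at least $d$
from its edges to $N$. If $|N\cap V_1|=1$, they sum to at least
$(t-1)(t-3)\ge(t-1)(t-2)/2$. Then $x$ receives at least $d/2$ from its edges to
$N\cap V_0$, and at least $d/2$ from its edge to $N\cap V_1$.

\medskip\noindent\emph{Upper bound:}\ Let $q\gg n^{-\alpha'}$. If
$p\le n^{-\alpha^{**}}$, then \whp\ $G_2$ has no good coloring. Otherwise
$p=n^{-\alpha}$, and we apply Lemma \ref{lem:forced} to the template with
$M=E(K_t)$. Let $U$ be a set of its vertices, $s$ of them in the core. If
$s\ge2$, then Inequality \ref{ineq:petals}(i) gives
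\[
 n^{|U|}p^{|Q[U]|}q^{|M[U]|}\ge n^s(\tau q)^{\binom s2}\to\infty,
\]
because $\tau q\gg n^{-2/(t-1)}$. To see that $p\gg n^{-1/m_2(Q)}$, we need
$n^{|U|}p^{|Q[U]|}\gg n^2p$ whenever $|U|\ge3$. For $s\le2$ this is Inequality
\ref{ineq:petals}(ii). For $s\ge3$, the left side is at least
$n^s\tau^{\binom s2}\ge\min\{n^2\tau,n^t\tau^h\}$, by log-concavity in $s$. This
suffices, since $\gamma<\alpha$ and $h\gamma<2\le t-2$. \done

\section{A general upper bound}\label{sec:abstract}

Above the online threshold, the player can lose while $q$ is much smaller than
$p$, because old edges supply most of the fatal copy of $H$. In this section $H$
need not be a clique. Fix a nonempty proper subset $M$ of $E(H)$, and let
$\Gamma=\Gamma(M)$ have vertex set $[v]$.

Given a coloring of $G_1$, a \emph{trap} is an injection $x:[v]\to[n]$ such that
$x(F)$ consists of edges of one color, and $x(Q)$ of edges of the other. It is
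\emph{sprung} if $x(M)\subseteq G_2$. A sprung trap defeats the player, since the
petals force the color of $x(F)$ on the whole core. Traps with $|M|=1$ were used
in \cite{FKRRT,CDLM}. For $U\subseteq[v]$, put
\[
 \Psi_\rho(U)=n^{|U|}\rho^{|F[U]|}p^{|Q[U]|},\qquad
 \Phi_\rho(U)=\Psi_\rho(U)\,q^{|M[U]|}.
\]

\begin{proposition}\label{prop:upper}
Suppose that the following hold for a constant $\eta_0>0$ and a function
$\omega\to\infty$.
\begin{description}
\item[(A)] $\tau\le n^{-\eta_0}$, $b\ge n^{\eta_0-1}$, and
 $n^{v(J)}p^{e(J)}\ge n^2p$ for every proper subgraph $J\subset H$ with an edge.
\item[(B)] $\Psi_\rho(U)\ge n^{2+\eta_0}\rho$ whenever $|U|\ge3$ and
 $b\le\rho\le p$.
\item[(C)] $\Phi_b(U)\ge\omega$ and $\Phi_p(U)\ge n^{\eta_0}$ whenever
 $M[U]\ne\emptyset$.
\end{description}
Then every strategy loses \whp.
\end{proposition}

The proof is a descent. If the player has a reasonable chance of winning, then
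one color misses a rich graph from a fairly small collection. We repeatedly
shrink this collection, until it is so small that each of its relevant members
must contain a copy of $H$ from $G_1$.

\pf{Proof} We may assume that $\omega\le\log n$. Put $\eta=\eta_0/(2e(\Gamma))$
and $k=\lceil1/\eta\rceil$. Let $\rho_0>\rho_1>\dots>\rho_k$ be the geometric
progression from $\rho_0=pn^{-\eta}$ to $\rho_k=b\omega^{-1/(2h)}$. By (A), we
have $\rho_i\ge n^{-\eta}\rho_{i-1}$ and $\rho_kn^2\gg n\log^2n$. By (B) and (C),
for every $i$,
\begin{equation}\label{eq:levels}
 \Psi_{\rho_i}(U)\ge n^{2+2\eta}\rho_i\ \text{ if $|U|\ge3$},\qquad
 \Phi_{\rho_i}(U)\ge\sqrt\omega\ \text{ if $M[U]\ne\emptyset$.}
\end{equation}
Set $\ell_k=t$ and $\ell_{i-1}=L(\ell_i,t)+t-2$, with $L$ as in Lemma
\ref{lem:dichotomy}.

Fix $\ep>0$. Call a good coloring of $G_1$ \emph{viable} if, with probability at
least $\ep$ over $G_2$, no trap is sprung. It suffices to show that \whp\ $G_1$
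has no viable coloring. A copy of $H$ in $G_1$ is \emph{isolated} if it shares no
edge with another.

For $0\le i\le k$ we will construct a constant $c_i>0$ and a collection $\cY_i$
of $\exp(O(\rho_in^2\log n))$ graphs, each $(\ell_i,c_i)$-rich. The collections
do not depend on $G_1$. Their members are outcomes $Y(P,\sigma)$ of Lemma
\ref{lem:dichotomy} at density $\rho_i$, where $P$ ranges over
$\exp(O(n\log^2n))$ graphs. We prove four claims.
\begin{description}
\item[(i)] In every viable coloring, one color is absent from some member of
 $\cY_0$.
\item[(ii)] Let $i\ge1$, and let $\cT$ be a fixed family of injections
 $[v]\to[n]$ that is $(D,F)$-uniform at density $\rho_i$, for a constant $D$.
 Let $\varphi$ be the probability, given $G_1$, that no $x\in\cT$ has
 $x(Q)\subseteq G_1$ and $x(M)\subseteq G_2$. Then
 $\mathbb P[\varphi\ge\ep]\le\exp(-\Omega(n^{2+\eta}\rho_{i-1}))$.
\item[(iii)] For each $i\ge1$, the following holds \whp. Suppose that in a viable
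 coloring, some color is absent from a member of $\cY_{i-1}$. Then every set $A$
 of edges of that color is disjoint from some $Y(P,\sigma)\in\cY_i$ whose
 fingerprint consists of edges of $A$.
\item[(iv)] \textbf{Whp}, every $Y(P,\sigma)\in\cY_k$ whose fingerprint edges lie
 in distinct isolated copies of $H$ contains an isolated copy of $H$.
\end{description}

These claims imply the proposition. Take a viable coloring, and suppose that the
color given by (i) is blue. Apply (iii) for $i=1,\dots,k-1$, with $A$ the set of
all blue edges. Then apply it for $i=k$, with $A$ consisting of one blue edge
from each isolated copy of $H$. Such edges exist because the coloring is good.
The resulting member of $\cY_k$ contradicts (iv).

\pf{Proof of (i)} Apply Lemma \ref{lem:dichotomy} with $E=F\cup Q$,
$\rho=\rho_0$, $\ell=\ell_0$, and $P=K_n$. Let $A_e$ be the blue graph for
$e\in F$, and the red graph for $e\in Q$. We have
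$n^{|U|}\rho_0^{|E[U]|}\ge n^{-\eta_0/2}\Psi_p(U)$, so \eqref{eq:rho} follows from
(B). Outcome (a) is a uniform family of traps. For the number of these that are
sprung, (C) gives
\[
 \frac{\Delta}{\mu^2}\le D^3\sum_{U:\,M[U]\ne\emptyset}
 \frac{n^{\eta_0/2}}{\Phi_p(U)}=o(1),
\]
and so the coloring is not viable. Hence a viable coloring gives outcome (b).
Let $\cY_0$ consist of all possible outcomes of that kind. \done

\pf{Proof of (ii)} Let $\lambda=n^{2+\eta}\rho_{i-1}$. If $U$ spans an edge of
$Q$, then $\Psi_{\rho_i}(U)\ge\lambda$. This follows from \eqref{eq:levels} if
$|U|\ge3$, and from $n^2p=n^{2+\eta}\rho_0$ if $|U|=2$.

Take $r=\lceil\lambda/\sqrt\omega\,\rceil$ independent copies
$G_2^1,\dots,G_2^r$ of $G_2$. Count the pairs $(x,a)\in\cT\times[r]$ with
$x(Q)\subseteq G_1$ and $x(M)\subseteq G_2^a$. The probability that this count is
zero equals $\mathbb E\varphi^r$, and its mean is $\mu=r|\cT|p^{|Q|}q^{|M|}$.

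Consider two pairs $(x,a)$ and $(x',a')$ such that $x$ and $x'$ agree exactly on
$U$. They require $|Q[U]|$ common edges of $G_1$. They require $|M[U]|$ common
edges of the second round if $a=a'$, and none otherwise. Therefore
\[
 \frac\Delta{\mu^2}\le D^3\Bigg(\sum_{U:\,Q[U]\ne\emptyset}\frac1{\Psi_{\rho_i}(U)}
 +\frac1r\sum_{U:\,M[U]\ne\emptyset}\frac1{\Phi_{\rho_i}(U)}\Bigg)=O(1/\lambda).
\]
Janson's inequality gives $\mathbb E\varphi^r\le e^{-\Omega(\lambda)}$. Since
$r=o(\lambda)$, we conclude that
$\mathbb P[\varphi\ge\ep]\le\ep^{-r}\,\mathbb E\varphi^r\le e^{-\Omega(\lambda)}$.
\done

\pf{Proof of (iii)} For $Y\in\cY_{i-1}$, let $P$ be the
$(L(\ell_i,t),c_{i-1}/2)$-rich graph given by Lemma \ref{lem:proxy}. Apply Lemma
\ref{lem:dichotomy} on the vertex set $[t]$ to this $P$, with $E=F$,
$\rho=\rho_i$, $\ell=\ell_i$, and $A_e=A$ for all $e$. Condition \eqref{eq:rho}
holds by \eqref{eq:levels}. Let $\cY_i$ consist of all possible outcomes of kind
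(b). These depend on $Y$ only through $P$, so $\cY_i$ has the required size.

It remains to exclude outcome (a). Let $\cT_0$ be such an outcome. For each
$x\in\cT_0$, the pairs in $x(M)$ are edges of $P$. So $x$ has $\Omega(n^{v-t})$
extensions to an injection of $[v]$ that maps $Q$ into $Y$. Among all these
extensions, choose by a fixed rule a partite subfamily $\cT$ with at least a
$v^{-v}$ fraction of them. Then $|\cT|=\Omega(n^v\rho_i^{|F|})$ and
\[
 N_U(\cT)\le N_{U\cap[t]}(\cT_0)\,n^{2(v-t)-|U\setminus[t]|}.
\]
Thus $\cT$ is $(O(1),F)$-uniform at density $\rho_i$.

The family $\cT$ is determined by $Y$ and the fingerprint, so there are only
$\exp(O(\rho_{i-1}n^2\log n))$ possibilities for it. By (ii), \whp\ all of them
have $\varphi<\ep$. Suppose now that the color of $A$ is absent from $Y$. Then
every $x\in\cT$ with $x(Q)\subseteq G_1$ is a trap, because $x(F)\subseteq A$ and
$x(Q)\subseteq Y$. So outcome (a) cannot occur for a viable coloring. \done

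\pf{Proof of (iv)} By (A), the expected number of pairs of distinct copies of $H$
in $G_1$ that share an edge is $O((n^2b)^2/(n^2p))=O(n^2b\tau)$. So \whp\ only
$o(n^2b)$ copies fail to be isolated.

Fix $P$ and $\sigma$ with $Y=Y(P,\sigma)\in\cY_k$, and suppose that $\sigma$
involves $s$ distinct edges. Consider two events. The first is that these edges
lie in $s$ pairwise edge-disjoint copies of $H$ in $G_1$, one in each. It is
increasing, and has probability at most $(2hb)^s$. The second is that
$G_1\cap Y$ has at most half the expected number of copies of $H$. It is
decreasing. Since $Y$ is $(t,c_k)$-rich, this expectation is $\Theta(n^2b)$, and
Janson's inequality bounds the probability by $\exp(-\Omega(n^2b))$.

It suffices to show that \whp\ the two events never occur together. Recall that
$\sigma$ consists of at most $D$ sets, for a constant $D$, and that
$s\le D\rho_kn^2=o(n^2b)$. By Harris's inequality and a union bound, the
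probability in question is at most
\[
 e^{O(n\log^2n)}\,e^{-\Omega(n^2b)}\sum_{s\le D\rho_kn^2}\binom{n^2}{s}2^{Ds}(2hb)^s.
\]
For $s\ge1$, the $s$-th term is at most $(O(n^2b)/s)^s=e^{o(n^2b)}$. So the whole
expression is $o(1)$. This completes the proof of the proposition. \done

\section{Avoiding $\boldsymbol{K_t}$ after a dense first round}\label{sec:dense}

We return to $H=K_t$ with $t\ge4$, and prove the last part of Theorem
\ref{thm:main}. The condition $\alpha_{j-1}<\alpha<\alpha_j$ is equivalent to
\begin{equation}\label{eq:j}
 (j-1)\alpha<h\gamma<j\alpha.
\end{equation}

\begin{theorem*}
Let $t\ge4$, $1\le j\le t$, and $p=n^{-\alpha+o(1)}$, where $\alpha<\alpha^*$
satisfies \eqref{eq:j}. Then the completion threshold for $K_t$ is $pX^{-1/j}$.
\end{theorem*}

The strategy rests on an estimate for flowers with overlapping petals. By
Inequality \ref{ineq:basic}, every proper subgraph of $K_t$ with an edge has a
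larger value of $\delta$ than $K_t$. Hence adding to a graph a copy of $K_t$ that
shares an edge with it never increases $\delta$.

\begin{lemma}\label{lem:flower}
Let $\theta<\alpha\le\alpha^*$, and let $W$ be a flower. Then
$\delta(W)\le t-h\beta$. Moreover, if $J\subseteq W$ has an edge, and the core
edges in $J$ form a forest, then $\delta(W)\le\delta(J)-h\gamma$.
\end{lemma}

\pf{Proof} Let $J$ be any subgraph of $W$. Suppose that it contains $f$ core
edges, and a set $S$ of $s$ core vertices. We claim that
\begin{equation}\label{eq:flower}
 \delta(W)-\delta(J)\le t-s-\alpha(h-f)-\gamma\Big(h-\binom s2\Big).
\end{equation}
Adding the core to $J$ changes $\delta$ by $t-s-\alpha(h-f)$. Next add, all at
once, the $h-\binom s2$ petals whose roots do not lie inside $S$. Suppose that a
non-core vertex $w$ lies in $i\ge1$ of these petals, and that their roots cover
$u$ vertices. We charge the change in $\delta$ to such vertices, and show that
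the share of $w$ is at most $-i\gamma'$, where $\gamma'=\gamma/(t-2)$. Recall
that $\frac{t+1}2\alpha=1+\gamma'$ and $\alpha\ge(t-1)\gamma'$.

If $w\notin V(J)$, charge to $w$ the vertex itself, its $u$ edges to the core,
and half of each of at least $t-3$ edges to non-core vertices. Its share is at
most
\[
 1-\alpha u-\alpha\,\frac{t-3}2=-\gamma'-\alpha(u-2)\le-i\gamma',
\]
since $i-1\le\binom u2-1\le(u-2)(t-1)$. If $w\in V(J)$, charge to it its edges to
core vertices outside $S$. Each of the $i$ roots has an end outside $S$, so there
are at least $i/(t-1)$ such edges, and the share is again at most $-i\gamma'$.
The numbers $i$ sum to $(t-2)(h-\binom s2)$. Adding the remaining petals does not
increase $\delta$, and \eqref{eq:flower} follows.

Taking $J$ empty gives the first assertion. For the second, we may assume that
$s\ge2$. Otherwise, add to $J$ a petal that shares an edge with it; this does not
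increase $\delta(J)$, and leaves $J$ with a single core edge. Now $f\le s-1$ and
$t-h\alpha=2-\alpha-\gamma$, so the right side of \eqref{eq:flower} is at most
\[
 -h\gamma-(s-2)\Big(1-\alpha-\frac{s+1}2\,\gamma\Big).
\]
By Inequality \ref{ineq:basic}(ii), this is at most $-h\gamma$. \done

\pf{Proof of Theorem} \emph{Lower bound:}\ Call a graph a \emph{piece} if it has
an edge, has at most $t+h(t-2)$ vertices, and has a smaller value of $\delta$
than each of its proper subgraphs with an edge. A single edge is a piece, and so
is $K_t$. Say that two edges of $G_1$ are related if they lie in a common piece
contained in $G_1$. The classes of the equivalence relation that this generates
are the \emph{clusters} of $G_1$. Let $q\ll pX^{-1/j}$. We prove three claims.
\begin{description}
\item[(i)] \textbf{Whp}, every nonempty subgraph of every cluster has a vertex of
 degree at most $t$.
\item[(ii)] In that case, $G_1$ has a minimal coloring in which the blue edges of
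 each cluster form a forest.
\item[(iii)] Starting from this coloring, take the new edges one at a time, and
 color each red unless this completes a red $K_t$. Then \whp\ no blue $K_t$
 appears.
\end{description}

\pf{Proof of (i)} Grow a cluster from one edge, at each step adding a piece that
shares an edge with the current graph but is not contained in it. There are
finitely many pieces up to isomorphism, so each step reduces $\delta$ by at least
a positive constant. A bounded number of steps would therefore make $\delta$
negative. By the first moment method, for any fixed $C$, \whp\ $G_1$ has no
subgraph on at most $C$ vertices with $\delta<0$. So \whp\ the clusters have
bounded size, and all their subgraphs have $\delta\ge0$. These subgraphs have
average degree at most $2/\alpha<t+1$. \done

\pf{Proof of (ii)} Every $K_t$ lies in one cluster. So it suffices to color each
cluster with no red $K_t$ and no blue cycle, and then make the coloring minimal.
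(Decompositions of this kind also appear in work on asymmetric Ramsey
thresholds \cite{KSW}.) Remove a vertex $x$ of degree at most $t$, and color the
rest by induction.

We claim that all red copies of $K_{t-1}$ among the neighbors of $x$ have a
common vertex. This is clear if $x$ has degree less than $t$. If it has degree
$t$, then some two neighbors are not joined by a red edge. Each red $K_{t-1}$
omits one of these two, and so contains all the other neighbors. Color the edge
from $x$ to a common vertex blue, if there is any red $K_{t-1}$, and color the
other edges at $x$ red. This creates neither a red $K_t$ nor a blue cycle. \done

\pf{Proof of (iii)} In the final coloring, every blue edge has a petal whose
other edges are red. So a blue $K_t$ is the core of a flower $W$. Let $i$ be the
number of new edges in $W$.

Lemma \ref{lem:flower}, applied with the exponent $-\log_np$, gives
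$n^{v(W)}p^{e(W)}\le X$. Also $q\le p$, since $X\ge1$. Hence the expected number
of flowers with $i\ge j$ is $O(X(q/p)^j)=o(1)$.

Suppose that $i\le j-1$, and let $W'$ be obtained from $W$ by deleting the new
edges. Among the subgraphs of $W'$ with an edge, choose $J$ with $\delta(J)$ as
small as possible, and minimal subject to that. Then $J$ is a piece, so it lies
in one cluster. Its core edges are blue, so by (ii) they form a forest. Lemma
\ref{lem:flower} and \eqref{eq:j} now give
\[
 \delta(W')=\delta(W)+i\alpha\le\delta(J)-h\gamma+(j-1)\alpha<\delta(J),
\]
contrary to the choice of $J$. \done

\noindent\emph{Upper bound:}\ Let $q=\omega pX^{-1/j}$ with $\omega\to\infty$. We
apply Proposition \ref{prop:upper} to the triangle-free set $M$ of $j$ edges
given by Inequality \ref{ineq:M}. Condition (A) follows from Inequality
\ref{ineq:basic}. Let $U$ be a set of vertices of $\Gamma(M)$, and put
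$S=U\cap[t]$ and $s=|S|$.

For $s\le2$, condition (B) is Inequality \ref{ineq:petals}(ii). For $s\ge3$ we
have $F[S]\ne\emptyset$, so Inequalities \ref{ineq:petals}(i) and \ref{ineq:M}
give
\[
 \Psi_\rho(U)\ge(\rho/b)^{|F[S]|}\,n^sb^{|F[S]|}\tau^{|M[S]|}\ge n^{2+\Omega(1)}\rho.
\]
For (C), suppose that $M[S]\ne\emptyset$. Since $|M[S]|\le j$ and $X\ge1$,
Inequality \ref{ineq:petals}(i) gives
\[
 \Phi_b(U)\ge n^sb^{\binom s2}(q/p)^{|M[S]|}\ge\omega\,n^sb^{\binom s2}/X.
\]
By log-concavity, $n^sb^{\binom s2}\ge\min\{n^2b,X\}=X$. So $\Phi_b(U)\ge\omega$.
If $s\ge3$, then $\Phi_p(U)\ge\Phi_b(U)/\tau$. If $s=2$, then
$\Phi_p(U)\ge n^2b/X=\tau^{-h}$. This verifies (C), and completes the proof.
\done

\section{Avoiding strictly 2-balanced graphs}\label{sec:balanced}

Near the Ramsey threshold, the inequalities that we need follow by continuity
from the case $\alpha=\theta$. Every subgraph $J\subseteq H$ with at least two
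vertices has $\delta_\theta(J)\ge2-\theta>1$, with equality only if $J$ is a
single edge or $J=H$. Define the \emph{excess} of a subgraph of a petal to be its
number of non-root vertices, minus $\theta$ times its number of non-root edges.
It follows that the excess is nonnegative. It is positive if the subgraph has a
non-root vertex and misses an end of the root.

\pf{Proof of Theorem \ref{thm:general}} \emph{Lower bound:}\ The player chooses
any minimal coloring of $G_1$. She then colors each new edge red unless this
completes a red $H$. A blue $H$ is the core of a flower $W$ with a new edge. We
show that $\delta_\alpha(W)\le t-h\beta$ for all $\alpha$ close enough to
$\theta$. For $q\ll p/X$, the expected number of such flowers is then
$O(Xq/p)=o(1)$.

Add the petals to the core one at a time. No step increases $\delta_\theta$. If
each petal meets the current graph only in its root, then
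$\delta_\alpha(W)=t-h\beta$. Otherwise, let $H'$ be the first petal that meets it
in more. We claim that $H'$ is not contained in the current graph. If it were,
and had $s$ core vertices, then $\delta_\theta(H')=2-\theta$ would equal
$s-\theta$ plus the excesses of its intersections with the earlier petals. So
$s=2$, and all these excesses vanish. Then $H'$ has no vertex outside its root,
which is impossible.

Thus $H'$ meets the current graph in a proper subgraph with at least three
vertices, and adding it strictly decreases $\delta_\theta$. So
$\delta_\theta(W)<2-\theta$, which is the value of $t-h\beta$ at $\alpha=\theta$.
As there are finitely many flowers, the required inequality holds for $\alpha$
near $\theta$.

\medskip\noindent\emph{Upper bound:}\ Let $q=\omega p/X$ with $\omega\to\infty$.
We apply Proposition \ref{prop:upper} with $M=\{g\}$, for any edge $g$ of $H$.
Condition (A) holds by continuity, and so does the bound
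$n^{v(J)}b^{e(J)}\ge n^2b$ for proper subgraphs $J\subset H$ with an edge. Write
$\Gamma=\Gamma(M)$ and $S=U\cap[t]$.

For (B), it suffices by continuity to show that
$\delta_\theta(\Gamma[U]-g)>2-\theta$ when $|U|\ge3$. The left side equals
$\delta_\theta(H[S]-g)$ plus the excess of the part of the petal in $U$. If
$g\subseteq S$, this is at least $2$. If $g\not\subseteq S$ and $|S|\ge2$, then
either $H[S]$ is a proper subgraph with at least three vertices, or the excess is
positive. If $|S|\le1$, then $\Gamma[U]$ is a proper subgraph of the petal,
possibly with an additional isolated vertex. The strict inequality holds in each
case.

For (C), let $g\subseteq S$. By (A), the petal contributes a factor of at least
$\tau$, so $\Phi_b(U)\ge\omega n^{|S|}b^{e(H[S])}/X$. If $S\ne[t]$, this is at
least $\omega n^2b/X=\omega\tau^{-h}$. If $S=[t]$, it equals $\omega$, and
$\Phi_p(U)=\tau^{1-h}\Phi_b(U)$. So (C) holds. \done

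\section{Concluding remarks}

\begin{itemize}
\item Theorem \ref{thm:main}(iii) does not cover $p=n^{-\alpha_i+o(1)}$. We do
 not know how the threshold passes from one formula to the next inside these
 windows.

\item For $H=C_t$, the definitions give $\alpha_1=\frac{t(t-2)}{t^2-t-1}$ and
 $\alpha^*=\frac{t-1}t$. We conjecture that the completion threshold is $p/X$
 for $\theta<\alpha<\alpha_1$, and $pX^{-1/2}$ for $\alpha_1<\alpha<\alpha^*$.
 This agrees with \cite{AMS} when $t=3$, and with Theorem \ref{thm:general} near
 $\theta$. The strategy of Section \ref{sec:dense} would have to be refined,
 because a blue forest can contain all but one edge of a cycle.

\item The strategies in Sections \ref{sec:dense} and \ref{sec:balanced} color the
 second round one edge at a time, in any order. So in those ranges the threshold
 is unchanged if only the first round is shown to the player in advance.
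\end{itemize}

\appendix

\section{Supporting inequalities for $\boldsymbol{K_t}$}

Throughout the appendix, $H=K_t$ with $t\ge4$, and $p=n^{-\alpha+o(1)}$ with
$\theta<\alpha\le\alpha^{**}$. Thus $0<\gamma\le\frac4{t^2-1}$. The estimates are
uniform when $\alpha$ stays in a closed subinterval of this range.

\begin{inequality}\label{ineq:basic}
Let $\gamma'=\gamma/(t-2)$.
\begin{description}
\item[(i)] We have $\frac{t+1}2\alpha=1+\gamma'$ and
 $\gamma<(t-1)\gamma'\le\alpha<2/t$. Every proper subgraph $J\subset K_t$ with at
 least three vertices has $\delta(J)>2-\alpha>\delta(K_t)$.
\item[(ii)] If $\alpha\le\alpha^*$, then $\beta\le\frac2{t-1}$ and
 $\alpha+\frac{t+1}2\gamma\le1$.
\end{description}
\end{inequality}

\pf{Proof} The identity follows from $h-1=(t-2)(t+1)/2$. Next,
$(t-1)\gamma'\le\frac4{(t+1)(t-2)}\le\theta<\alpha$. Also
$\gamma'\le\frac4{(t^2-1)(t-2)}<\frac1t$, which gives $\alpha<2/t$. For
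$3\le s<t$, we have
$\delta(K_s)-(2-\alpha)=(s-2)(1-\frac{s+1}2\alpha)>0$. A proper spanning subgraph
has $\delta\ge2-\gamma>2-\alpha$. This proves (i).

The bound on $\beta$ in (ii) is the definition of $\alpha^*$. For $t=4$, the
second bound follows from $\alpha\le\frac49$ and $\gamma\le\frac29$. For $t\ge5$,
it follows from $\alpha<\frac25$ and $\frac{t+1}2\gamma\le\frac2{t-1}\le\frac12$.
\done

\begin{inequality}\label{ineq:petals}
Let $U$ be a set of vertices of a template $\Gamma(M)$, and let $S=U\cap[t]$.
\begin{description}
\item[(i)] $n^{|U|}p^{|Q[U]|}\ge n^{|S|}\tau^{|M[S]|}$.
\item[(ii)] If $|U|\ge3$ and $|S|\le2$, then
 $n^{|U|}\rho^{|F[U]|}p^{|Q[U]|}\ge n^{2+\Omega(1)}\rho$ for all $0<\rho\le p$.
\end{description}
\end{inequality}

\pf{Proof} Let $\kappa_s=n^sp^{\binom s2}$. By Inequality \ref{ineq:basic},
$\kappa_s\ge n^{\Omega(1)}\kappa_2$ for $3\le s<t$, while $\kappa_t=\tau\kappa_2$.
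The quantity $n^{|U|}p^{|Q[U]|}$ is the product of $n^{|S|}$ and one factor for
each petal. If $U$ contains $i$ ends of the root and $a$ other vertices of the
petal, this factor is $\kappa_{a+i}/\kappa_i$. It equals $1$ if $a=0$. If
$a\ge1$, it is at least $n$, $np$, or $\tau$, according as $i$ is $0$, $1$, or
$2$. This proves (i).

In (ii), the left side is at least $n^2\tau$ if $S\in M$, and at least
$n^2\rho\cdot np$ if $S\in F$. Suppose that $|S|\le1$. If $U$ lies in one petal,
the left side is $\kappa_{|U|}$ with $3\le|U|<t$. Otherwise it is at least
$n\cdot n$ or at least $n(np)^2$, and hence at least $n^2$. Each of these bounds
suffices. \done

\begin{inequality}\label{ineq:M}
Suppose that $\alpha<\alpha^*$ satisfies \eqref{eq:j}, with $1\le j\le t$. Let
$M$ consist of $j$ edges of a Hamilton cycle of $K_t$, forming a matching if
$j\le t/2$. Then every set $S\subseteq[t]$ of size $s\ge3$ satisfies
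$n^sb^{|F[S]|}\tau^{|M[S]|}\ge n^{2+\Omega(1)}b$.
\end{inequality}

\pf{Proof} Comparing exponents, we must show that $|M[S]|>\psi_s$, where
\[
 \psi_s=\frac{s-2}\alpha\Big(\frac{s+1}2\beta-1\Big).
\]
For $s=t$, we have $\psi_t=h\gamma/\alpha<j$. For $s\le t-2$, we have $\psi_s<0$,
because $\beta<\frac2{t-1}$.

It remains to treat $s=t-1$. The same bound on $\beta$ gives
$\frac t2\beta-1\le\frac12(\frac{t+1}2\beta-1)$, and so
\[
 \psi_{t-1}\le\frac{t-3}{2(t-2)}\,\psi_t<\frac j2.
\]
Deleting a vertex leaves at least $j/2$ edges of $M$ if $j=2$, if $j\ge4$, or if
$j=3$ and $t\ge6$. If $j=3$ and $t\le5$, it leaves at least one edge, while
$\psi_{t-1}\le\psi_t/3<1$. Finally, let $j=1$. Then $\beta<2/t$, since otherwise
$\psi_t\ge\frac{t-2}{t\alpha}>\frac{t-2}2\ge1$. Hence $\psi_{t-1}<0$. \done

\begin{thebibliography}{99}

\bibitem{AMS} Y. Alon, P. Morris, and W. Samotij, Two-round Ramsey games on
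random graphs, arXiv:2305.02725.

\bibitem{ACDFM} L. Arag\~ao, M. Campos, G. Dahia, R. Filipe, and J. P. Marciano,
An exponential upper bound for induced Ramsey numbers, preprint, 2025.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, Independent sets in
hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BS} J. Balogh and W. Samotij, An efficient container lemma,
arXiv:1910.09208.

\bibitem{CDLM} D. Conlon, S. Das, J. Lee, and T. M\'esz\'aros, Ramsey games near
the critical threshold, \emph{Random Structures Algorithms} 57 (2020), 940--957.

\bibitem{FKRRT} E. Friedgut, Y. Kohayakawa, V. R\"odl, A. Ruci\'nski, and
P. Tetali, Ramsey games against a one-armed bandit, \emph{Combin. Probab.
Comput.} 12 (2003), 515--545.

\bibitem{FRRT} E. Friedgut, V. R\"odl, A. Ruci\'nski, and P. Tetali, A sharp
threshold for random graphs with a monochromatic triangle in every edge
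coloring, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{KLS} M. Krivelevich, P.-S. Loh, and B. Sudakov, Avoiding small subgraphs
in Achlioptas processes, \emph{Random Structures Algorithms} 34 (2009), 165--195.

\bibitem{KSW} E. Kuperwasser, W. Samotij, and Y. Wigderson, On the
Kohayakawa--Kreuter conjecture, arXiv:2307.16611.

\bibitem{MSS1} M. Marciniszyn, R. Sp\"ohel, and A. Steger, Online Ramsey games in
random graphs, \emph{Combin. Probab. Comput.} 18 (2009), 271--300.

\bibitem{MSS2} M. Marciniszyn, R. Sp\"ohel, and A. Steger, Upper bounds for
online Ramsey games in random graphs, \emph{Combin. Probab. Comput.} 18 (2009),
259--270.

\bibitem{NS} R. Nenadov and A. Steger, A short proof of the random Ramsey
theorem, \emph{Combin. Probab. Comput.} 25 (2016), 130--144.

\bibitem{RR93} V. R\"odl and A. Ruci\'nski, Lower bounds on probability
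thresholds for Ramsey properties, in \emph{Combinatorics, Paul Erd\H{o}s is
Eighty}, Vol.~1, Bolyai Soc. Math. Stud., 1993, 317--346.

\bibitem{RR95} V. R\"odl and A. Ruci\'nski, Threshold functions for Ramsey
properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\end{thebibliography}

\noindent{\bf Note on attribution.}\ The union bound in claim (iv) of Section
\ref{sec:abstract}, which charges each fingerprint edge for a whole copy of $H$,
comes from work on asymmetric Ramsey thresholds by Gugelmann, Nenadov, Person,
\v{S}kori\'c, Steger, and Thomas (arXiv:1610.00935) and by Mousset, Nenadov, and
Samotij (arXiv:1808.05070).

\end{document}
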